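\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\begin{center}
{\bfseries STRUCTURE FUNCTION $F_L$ AT FIXED $W$ IN THE
$K_T$-FACTORIZATION APPROACH WITHOUT A GLUON PARAMETRIZATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm

\begin{center}
\begin{minipage}{135mm}
\centerline{\bf Abstract}
We eliminate the unintegrated gluon distribution from the leading order
$k_T$-factorization formulas with exact gluon kinematics. For light
quarks, $F_L$ at given $x$ and $W$ is shown to be an explicit bounded
transform of $F_2$ at larger $x$ and lower $W$, with all powers of
$1/Q^2$ kept. The reduced cross section at one beam energy fixes both
$F_2$ and $F_L$, and this uniqueness survives the inclusion of massive
charm.
\end{minipage}
\end{center}

\vskip 10mm

\section{Introduction}

At small $x$ the longitudinal structure function (SF) $F_L(x,Q^2)$ is
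generated mainly by gluons, and at low $Q^2$ it is poorly predicted by
fixed-order perturbative QCD. It is also hard to measure. One beam energy
gives only the reduced cross section
\begin{equation}
\sigma_r=F_2-fF_L ,\qquad f=\frac{y^2}{1+(1-y)^2},
\label{sr}
\end{equation}
and the H1 values of $F_L$ at fixed $W=276$ GeV were extracted from it by
assuming a power law for $F_2$ \cite{H1}.

Kotikov, Lipatov and Zotov \cite{KLZ} compared these values with the
$k_T$-factorization approach \cite{CCH} for particular unintegrated gluon
distributions. They found a discrepancy near $Q^2=3$ GeV$^2$, which
decreased if the gluon was saturated or if the coupling was taken at the
scale $127Q^2$. Later predictions, with exact gluon kinematics \cite{GS}
or in the dipole picture at next-to-leading order (NLO) \cite{CM}, also
start from a parametrized input.

The gluon can be eliminated in two limits. In the collinear approach
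$F_L$ is expressed through $F_2$ and its derivative at leading twist
\cite{coll}. In the high-energy limit one knows the ratio of the impact
factors \cite{CH}, bounds on $F_L/F_2$ \cite{EMNS} and methods for
inverting the dipole formula \cite{inv}. The first limit drops the gluon
virtuality. The second identifies the gluon momentum fraction with $x$,
which changes the gluon term of $F_L$ by a factor of $2$ to $4$ \cite{GS}.

The work closest to ours is that of Bialas, Navelet and Peschanski
\cite{BNP}, who computed the massless impact factors without either
approximation (for massive quarks see \cite{WPT}). They proposed to divide
the double Mellin transform of $F_2$ by its impact factor, and so to
obtain the gluon and predict $F_L$. That proposal is formal. It assumes
that the impact factor does not vanish, it uses $F_2$ at all $x$ and
$Q^2$, and the division amplifies errors exponentially.

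Here we prove that the impact factor of $F_2$ has no zeros in its whole
domain of convergence, and that the ratio of the impact factors is
bounded away from the edge of this domain. It follows that $F_L$ at a
given point is determined, with a stability estimate, by $F_2$ at larger
$x$ and lower $W$ only (Theorem~1a). The input $F_2$ can be replaced by
$\sigma_r$ at one beam energy (Theorem~1b). Theorem~2 adds the charm
quark. To our knowledge these results are new.

\section{Theoretical framework}

Put $s=2p\cdot q=Q^2/x$. We neglect the proton mass, so that
$W^2=s(1-x)\simeq s$. The unintegrated gluon distribution $\Phi(z,k^2)$
is normalized by $zg(z,\mu^2)=\int^{\mu^2}dk^2\,\Phi$ and vanishes for
$z>1$. Let $\beta$ and $\bar\beta=1-\beta$ be the light-cone fractions of
the quark and antiquark, $\kappa_1$ and $\kappa_2$ their transverse
momenta, $k=\kappa_1+\kappa_2$ and $u=\beta\bar\beta$. With
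\[
T=\kappa_1^2/\beta+\bar\beta Q^2,\qquad
U=\kappa_2^2/\bar\beta+\beta Q^2,\qquad z=(T+U)/s
\]
we define
\begin{align}
X_\beta(x,s)&=\frac{Q^4}{\pi^2}\int d^2\kappa_1d^2\kappa_2\,
\frac{\Phi(z,k^2)}{k^2}\Big(\frac{\bar\beta}{T}-\frac{\beta}{U}\Big)^2,
\nonumber\\
Y_\beta(x,s)&=\frac{Q^2}{\pi^2}\int d^2\kappa_1d^2\kappa_2\,
\frac{\Phi(z,k^2)}{TU}.
\label{XY}
\end{align}
In units of $\alpha_s/\pi$, a quark of charge $e$ and mass $m$
contributes to $F_L$ and to $F_T=F_2-F_L$ the terms
\begin{align}
F_L&=e^2\int_0^1 d\beta\; r^2X_\beta(x_\beta,s),\qquad
x_\beta=x+\frac{m^2}{us},\quad r=\frac{x}{x_\beta},\nonumber\\
F_T&=e^2\int_0^1 d\beta\,\frac{r}{4u}
\big[(1-2u)Y_\beta(x_\beta,s)+(2u-r)X_\beta(x_\beta,s)\big].
\label{box}
\end{align}
These are the standard quark box formulas, Eqs.~(1), (4) and (14) of
\cite{GS}. Their denominators are $D_1=\beta T$ and $D_2=\bar\beta U$
with $Q^2\to Q^2+m^2/u$, and we have used
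\[
\Big(\frac{\kappa_1}{D_1}+\frac{\kappa_2}{D_2}\Big)^2
=\frac{k^2}{D_1D_2}-(uQ^2+m^2)\Big(\frac1{D_1}-\frac1{D_2}\Big)^2 .
\]
This identity also shows that the kernel of $X_\beta$ does not exceed
that of $Y_\beta$.

As in \cite{KLZ}, each SF is the sum of a part $F^l$ from the massless
$u,d,s$ quarks, with $e_l^2=2/3$, and a charm part $F^c$. Unlike the
formula written there, Eq.~(\ref{box}) has no cut $k^2<Q^2$: the only
limit is $z<1$. A coupling that depends on $Q^2$, frozen or not, is
divided out of each part. A flavour-independent function of $k^2$ can be
absorbed in $\Phi$.

We fix a point $(x_*,s_*)$ and work in the region
\[
\Omega=\{x\ge x_*,\ s\le s_*\},
\]
where all SF are zero for $x\ge1$. We assume only that $\Phi$ does not
depend on $Q^2$ and that
\begin{equation}
|\Phi(z,k^2)|\le {\rm const}\cdot(k^2)^{\gamma_0-1}
\quad\mbox{for } z\ge x_*,\ k^2\le s_* ,
\label{ass}
\end{equation}
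with some $\gamma_0>0$. No sign condition or evolution equation is
imposed, so saturated distributions are included. Since $z\ge x+k^2/s$,
we can set $\Phi=0$ outside the range in (\ref{ass}) without changing the
SF in $\Omega$.

Let $N$ and $\gamma$ be the usual Mellin variables, and put
\[
a=\gamma,\quad b=N+1-\gamma,\quad S=a+b=N+1,\quad P=ab,\quad \delta=b-a .
\]
Then $x^{-N}(Q^2)^\gamma=s^ax^{1-b}$. We call the domain $\re a>0$,
$\re b>0$ the {\it tube}. The transforms
\[
\tilde F=\int\frac{ds}{s}\frac{dx}{x}\,s^{-a}x^{b-1}F,\qquad
\tilde\Phi=\int dz\,z^{N-1}\int dk^2\,(k^2)^{-\gamma}\,\Phi
\]
turn (\ref{XY}) into $\tilde X_\beta=B\hat X_\beta\tilde\Phi$ and
$\tilde Y_\beta=B\hat Y_\beta\tilde\Phi$. Here
$B=\Gamma(a)\Gamma(b)/\Gamma(S)$ and, with $\omega=\bar\beta+\beta\tau$,
\begin{align}
\hat X_\beta&=\frac{b\,u}{a-1}\int_0^1 d\tau\,\tau^{b-1}\,
\frac{N\bar\beta^2(1-\tau)-2u\tau}{\omega^{\delta+3}}
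+(\beta\leftrightarrow\bar\beta),\nonumber\\
\hat Y_\beta&=u\int_0^1 d\tau\,\frac{\tau^{b-1}}{\omega^{\delta+1}}
+(\beta\leftrightarrow\bar\beta).
\label{hat}
\end{align}

To derive (\ref{hat}), take $Q=1$ and $\Phi=(T+U)^{-N}(k^2)^{\gamma-1}$
in (\ref{XY}). Write $(T+U)^{-N}/(TU)$ and $(T+U)^{-N}/T^2$ as integrals
of $e^{-t_1T-t_2U}$ with the respective weights
\[
\frac{\min(t_1,t_2)^N}{\Gamma(N+1)},\qquad
\theta(t_1-t_2)\,\frac{(t_1-t_2)\,t_2^{N-1}}{\Gamma(N)} .
\]
The momentum integral is Gaussian. With $\Lambda=\bar\beta t_1+\beta t_2$,
\[
\frac1{\pi^2}\int d^2\kappa_1d^2\kappa_2\,(k^2)^{p}\,e^{-t_1T-t_2U}
=\frac{u\,\Gamma(1+p)\,\Lambda^p e^{-\Lambda}}{(t_1t_2)^{1+p}} .
\]
For $t_1>t_2$ we put $t_2=\tau t_1$ and integrate over $t_1$. The region
$t_1<t_2$ gives the exchanged term. For $Y_\beta$ all integrals converge
absolutely in the tube, so the transform of $X_\beta$ converges there
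too. Its expression (\ref{hat}) is obtained for $\re a>1$ and then
continued; in particular, $\hat X_\beta$ has no pole at $a=1$.

For light quarks $\tilde F_i^l=e_l^2h_i\tilde\Phi$. Eqs.~(9) and (10) of
\cite{BNP}, divided by $4\pi\alpha\alpha_s$, give
\begin{align}
h_L&=BP\,\frac{(3N^2+1-\delta^2)J_0-6N}{(\delta^2-1)(\delta^2-4)},
\qquad J_0=\frac{\psi(b)-\psi(a)}{\delta},\nonumber\\
h_T&=B\,\frac{AJ_0-2N(3S^2+8+\delta^2)}{8(\delta^2-1)(\delta^2-4)},
\label{BNP}
\end{align}
where $A=N^2(3S^2+9)-2N(\delta^2-1)+(\delta^2-1)(\delta^2-9)$.

The zeros cannot be read off from (\ref{BNP}). We therefore introduce
integrals of the type used by Beukers \cite{Beu},
\begin{align}
J_n&=\int_0^1\!\!\int_0^1 d\xi\,d\eta\,
\frac{\xi^{a-1}\eta^{b-1}w^n}{1-\xi\eta},\qquad
w=\frac{(1-\xi)(1-\eta)}{1-\xi\eta},\nonumber\\
&=n!\sum_{j\ge0}\frac{(j+1)_n}{(a+j)_{n+1}(b+j)_{n+1}} ,
\label{J}
\end{align}
where $(\,\cdot\,)_n$ is the Pochhammer symbol. For $n=0$ this is the
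$J_0$ above. The substitution $\xi=e^{v-t}$, $\eta=e^{-v-t}$ gives
\[
J_n=\int_0^\infty dt\int_{-t}^t dv\;e^{-Nt-\delta v}\varphi_n,\qquad
\varphi_n=\frac{(\cosh t-\cosh v)^n}{\sinh^{n+1}t}.
\]
By differentiation,
\begin{align*}
\partial_t\varphi_n&=n\varphi_{n-1}-(n+1)\varphi_n\coth t,\\
\partial_v^2\varphi_{n+1}&=(n+1)^2\varphi_{n+1}-n^2\varphi_{n-1}
+(2n+1)\,\partial_t\varphi_n .
\end{align*}
We integrate these identities by parts. For $n\ge1$ there are no boundary
terms, and
\begin{gather}
\big[(n+1)^2-\delta^2\big]J_{n+1}=n^2J_{n-1}-(2n+1)NJ_n,\label{rec}\\
K_n\equiv nJ_{n-1}-(S+n)J_n=2(n+1)\int_0^1\!\!\int_0^1 d\xi\,d\eta\,
\frac{\xi^a\eta^b\,w^n}{(1-\xi\eta)^2}.\label{K}
\end{gather}
For $n=0$ the second identity gives
\[
(\delta^2-1)\int_{-t}^t dv\,e^{-\delta v}\varphi_1
=\frac{d}{dt}\,\frac{2\sinh\delta t}{\delta\sinh t},
\qquad\mbox{hence}\qquad (1-\delta^2)J_1=2-NJ_0 .
\]
These are the recurrences of Ramanujan's continued fraction for a
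difference of $\psi$ functions \cite{Ram}. Substituting the resulting
$J_1$ and $J_2$, one checks that (\ref{BNP}) reads
\[
h_L=BPJ_2,\qquad h_T=\tfrac12B\,[(2+P)J_2+NJ_1].
\]
Hence for a constant $f\in[0,1]$, with $h_2=h_T+h_L$ and $c=6-4f$,
\begin{gather}
h_2-fh_L=\tfrac14BE_c,\nonumber\\
E_c=(4+cP)J_2+2NJ_1=(V+cP)J_2+NK_2,
\label{E}
\end{gather}
where $V=S^2+S+2=N^2+3N+4$.

The factor $B$ decreases like $e^{-\pi|\nu|}$, up to a power, when $a$
and $b$ have imaginary parts $\nu$ and $-\nu$. This makes the extraction
of $\Phi$ unstable. But $B$ cancels in
\begin{equation}
\rho_c=\frac{h_L}{h_2-fh_L}=\frac{4PJ_2}{E_c},
\label{rho}
\end{equation}
so everything depends on the zeros and the size of $E_c$.

\section{Analytical results}

{\bf Lemma 1.} {\it In the tube, $K_2\ne0$, the function
$\zeta=4PJ_2/K_2$ satisfies $\re\zeta>2$, and $E_c\ne0$ for
$2\le c\le6$.}

\medskip\noindent
{\it Proof.} Eqs.~(\ref{rec}), (\ref{K}) and $\delta^2=S^2-4P$ give
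\begin{equation}
4PJ_{n+1}=nK_n+(n+1-S)K_{n+1}\qquad(n\ge1).
\label{JK}
\end{equation}
Inserting this into the definition of $K_{n+1}$, we get
\[
\big[(n+1)^2-\delta^2\big]K_{n+1}=(n^2-1)K_{n-1}-(2n+1)SK_n\qquad(n\ge2).
\]
Thus $Z_n=(n^2-1)K_{n-1}/K_n$ obeys
\begin{equation}
Z_n=(2n+1)S+n(n+2)\,\frac{(n+1)^2-\delta^2}{Z_{n+1}} .
\label{Z}
\end{equation}

We claim that $\re Z_n>(n+1)\re S$ for all $n\ge2$. Rescale $\xi$ and
$\eta$ by $1/n$ in (\ref{K}). Since
$w^n/(1-\xi\eta)^2\le w^{n-2}\le e^{-(n-2)(\xi+\eta)/2}$, dominated
convergence gives $n^{S+1}K_n\to2\Gamma(a+1)\Gamma(b+1)\neq0$. So
$Z_n/n^2\to1$, and the claim holds for large $n$.

We descend in $n$ with the estimate familiar from the parabola theorem
for continued fractions \cite{LW}:
\[
\re\frac{G}{Z}\ge-\frac{|G|-\re G}{2\re Z}\qquad\mbox{for }\re Z>0 .
\]
For $G=(n+1)^2-\delta^2$ we have, in the tube,
\[
|G|-\re G\le|\delta|^2+\re(\delta^2)=2(\re\delta)^2<2(\re S)^2 .
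\]
If the claim holds for $n+1$, then (\ref{Z}) yields
$\re Z_n>(2n+1)\re S-n\re S$. This is the claim for $n$, and it shows that
$K_{n-1}\ne0$, so the descent can continue. Finally, (\ref{JK}) gives
$\zeta=2-S+Z_2/3$, whence $\re\zeta>2$.

Now write
\begin{equation}
E_c=\frac{K_2}{4P}\,(V+cP)\,(\zeta-2+H),\qquad H=2+\frac{4PN}{V+cP}.
\label{fact}
\end{equation}
The polynomial $V+cP$ has no zeros in the closed tube. If $\re S>0$, then
\[
\re\frac{V+cP}{S}=\re\Big(S+1+\frac2S\Big)
+c\,\frac{|a|^2\re b+|b|^2\re a}{|S|^2}>0 .
\]
If $a=i\mu$ and $b=i\nu$ with real $\mu,\nu$, its imaginary part is
$\mu+\nu$, and for $\nu=-\mu$ it equals $2+c\mu^2$.

For $a=i\mu$, $b=i\nu$ the product $P=-\mu\nu$ is real, and expansion
gives
\begin{align*}
|V+cP|^2\re H={}&2\big[2-(\mu+\nu)^2+(c-2)P\big]^2\\
&+4(c-2)P^2+2(\mu-\nu)^2\ \ge\ 0 .
\end{align*}
In each of $a$ and $b$ separately, $H$ is rational, finite at infinity
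and free of poles in the closed right half-plane. The minimum principle,
applied first in $a$ and then in $b$, gives $\re H\ge0$ in the tube. So
no factor in (\ref{fact}) vanishes. \hfill$\Box$

\medskip\noindent
{\bf Lemma 2.} {\it For any $a_0,b_0>0$ there is a finite
$C=C(a_0,b_0)$ such that}
\begin{equation}
|\rho_c|\le C,\qquad |E_c|^{-1}\le C\,(|a|+|b|)
\label{bd}
\end{equation}
{\it whenever $\re a\ge a_0$, $\re b\ge b_0$ and $2\le c\le6$.}

\medskip\noindent
{\it Proof.} By Lemma 1 the bounds hold on compact sets. It remains to
exclude their failure along a sequence with $|a|+|b|\to\infty$. All
functions are symmetric in $a$ and $b$, so let $|a|\le|b|$. Passing to a
subsequence, we assume that $c$ converges, $a/|b|\to\hat a$ and
$b/|b|\to\hat b$.

Suppose that $\hat a=0$. In the region considered,
$L=\psi(b)-\psi(a)=\ln(b/a)+O(1)$, so $|L|\to\infty$. Also $N/b\to1$ and
$\delta/b\to1$. The recurrences give $J_1\simeq L/b^2$ and
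$J_2\simeq2L/b^3$, so $E_c\simeq2L/b$. Then $\rho_c\simeq4a/b\to0$ and
$|bE_c|\to\infty$.

Suppose that $\hat a\ne0$. Since $|a+j|\ge\max(|a|,j)$, and likewise for
$b$, the series (\ref{J}) is a dominated Riemann sum:
\[
|b|^{n+1}J_n\to I_n=n!\int_0^\infty
\frac{y^n\,dy}{[(\hat a+y)(\hat b+y)]^{n+1}} .
\]
Hence $|b|PJ_2$ has a finite limit, and
$|b|E_c\to\hat E=c\,\hat a\hat b\,I_2+2(\hat a+\hat b)I_1$. We must show
that $\hat E\ne0$.

For $\re\hat a,\re\hat b>0$, $I_n$ is the double Laplace transform of
$(t_1t_2)^n/t^{n+1}$, where $t=t_1+t_2$. With $\vartheta=t_1t_2/t^2$,
\[
(\partial_1+\partial_2)\frac{t_1t_2}{t^2}=\frac{1-4\vartheta}{t},\qquad
\partial_1\partial_2\frac{t_1^2t_2^2}{t^3}
=\frac{12\vartheta^2-2\vartheta}{t}.
\]
Integrating by parts, and then over $t$ at fixed $\tau=t_1/t$, we find
\[
\hat E=2\int_0^1 d\tau\,
\frac{1-(4+c)\vartheta+6c\,\vartheta^2}{\hat a\tau+\hat b(1-\tau)},
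\qquad\vartheta=\tau(1-\tau).
\]
By continuity this holds as a boundary value when a real part is zero.
The numerator is positive, because $(4+c)^2<24c$ for $2\le c\le6$. If the
segment from $\hat a$ to $\hat b$ avoids the origin, all values of the
integrand lie in one open half-plane bounded by a line through the
origin, and $\hat E\ne0$. Otherwise $\hat a$ and $\hat b$ are imaginary,
with opposite signs. Then $\re\hat E$ equals $2\pi/|\hat a-\hat b|$ times
the numerator at the crossing point, which is positive. \hfill$\Box$

\medskip
We now choose $0<a_0<\min(\gamma_0,1/2)$ and $b_0>0$, and define
\begin{equation}
\|F\|_\Omega^2=\int_\Omega\frac{ds}{s}\frac{dx}{x}\,
\big|s^{-a_0}x^{b_0-1}F\big|^2 .
\label{norm}
\end{equation}
The light-quark SF have a finite norm over the whole plane. Indeed, with
this weight they are convolutions, in logarithmic variables, of an
integrable kernel with a function that is square integrable by
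(\ref{ass}). Equalities between SF are understood almost everywhere.

\medskip\noindent
{\bf Theorem 1.} {\it
{\rm (a)} Let $F_2^\Omega$ equal $F_2^l$ in $\Omega$ and zero elsewhere.
Then, for $(x,s)\in\Omega$,
\begin{gather}
F_L^l(x,s)=\int\frac{da\,db}{(2\pi i)^2}\;s^ax^{1-b}\,
\rho(a,b)\,\tilde F_2^\Omega(a,b),\label{main}\\
\frac1{\rho}=\frac32+\frac{N^2+3N+4}{4ab}+\frac{N}{\zeta}.\label{ratio}
\end{gather}
The integral runs along $\re a=a_0$, $\re b=b_0$ and converges in the
mean. Moreover $\|F_L^l\|_\Omega\le C\|F_2^l\|_\Omega$, where $C$ does not
depend on $\Phi$, $x_*$ or $s_*$.

{\rm (b)} Let $f(s)$ be continuous on $[0,s_*]$ with values in $[0,1]$,
and let $\sigma^l=F_2^l-fF_L^l$. Then
$\|F_L^l\|_\Omega\le C_f\|\sigma^l\|_\Omega$ with $C_f$ independent of
$\Phi$. In particular, $\sigma^l$ in $\Omega$ determines $F_2^l$ and
$F_L^l$ in $\Omega$.}

\medskip
At a fixed beam energy $y$ is proportional to $s$, so part (b) applies to
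the cross section (\ref{sr}) up to $y=1$.

\medskip\noindent
{\it Proof.} Let $M(a,b)$ be holomorphic and bounded by $C$ for
$\re a\ge a_0$, $\re b\ge b_0$. By Plancherel's theorem, multiplication of
$\tilde F$ by $M$ is an operator of norm at most $C$ for the norm
(\ref{norm}) over the whole plane. By the Paley--Wiener theorem in $a$,
this operator preserves the class of functions supported in $s>s_*$. By
the same theorem in $b$, it preserves the class supported in $x<x_*$.

Every function that vanishes in $\Omega$ is a sum of two functions from
these classes. So the output in $\Omega$ depends only on the input in
$\Omega$; we call such an operator {\it causal}. Replacing the input by
zero outside $\Omega$, we obtain
\begin{equation}
\|MF\|_\Omega\le C\|F\|_\Omega .
\label{causal}
\end{equation}
By Lemmas 1 and 2 this applies to every $\rho_c$. Taking $\rho=\rho_6$
proves (a), since (\ref{ratio}) is a rewriting of (\ref{E}) and
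(\ref{rho}).

For (b), choose $0=s_0<s_1<\dots<s_n=s_*$ and constants $f_j\in[0,1]$
such that $|f-f_j|\le1/(2C)$ on $[s_{j-1},s_j]$. By (\ref{rho}),
\begin{equation}
F_L^l=\rho_{6-4f_j}\big[\sigma^l+(f-f_j)F_L^l\big].
\label{iter}
\end{equation}
Let $\|\cdot\|_j$ be the norm over $x\ge x_*$, $s\le s_j$. Then
(\ref{causal}) gives
\[
\|F_L^l\|_j\le C\|\sigma^l\|_j+C\|F_L^l\|_{j-1}+\tfrac12\|F_L^l\|_j .
\]
Since $\|F_L^l\|_0=0$, induction on $j$ proves the estimate. Applying it
to the difference of two gluon distributions proves uniqueness. The same
bound shows that iteration of (\ref{iter}) converges on each successive
interval, which constructs the solution. \hfill$\Box$

\medskip
The prediction cannot be extended to smaller $x$ or higher $W$. The SF at
$(x,s)$ involve $\Phi$ in the triangle $x+k^2/s<z<1$, $k^2>0$. If $x<x_*$
or $W^2>s_*(1-x_*)$, part of this triangle lies outside the triangle of
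$(x_*,s_*)$. A positive addition to $\Phi$ in that part increases
$F_L(x,s)$ and leaves $F_2$ in $\Omega$ unchanged.

We turn to charm. Let ${\cal D}=s\partial_s(1-x\partial_x)^3$, which
multiplies Mellin transforms by $ab^3$.

\medskip\noindent
{\bf Theorem 2.} {\it
{\rm (a)} The charm SF in $\Omega$ are given by (\ref{box}) with
\begin{equation}
\tilde X_\beta=\frac{4\hat X_\beta}{e_l^2E_6}\,\tilde F_2^l,\qquad
\tilde Y_\beta=\frac{4\hat Y_\beta}{e_l^2E_6}\,\tilde F_2^l ,
\label{charm}
\end{equation}
and depend only on $F_2^l$ at $x\ge x_*+4m_c^2/s_*$, $s\le s_*$. Moreover
$\|F_L^c\|_\Omega\le C'\|{\cal D}F_2^l\|_\Omega$ whenever the right-hand
side is finite, with $C'$ independent of $\Phi$ and $m_c$.

{\rm (b)} For $f$ as in Theorem 1, including $f=0$, the total quantity
$F_2-fF_L$ in $\Omega$ determines the light and charm parts of $F_2$ and
$F_L$ in $\Omega$.}

\medskip\noindent
{\it Proof.} Eq.~(\ref{charm}) follows from (\ref{E}) and Lemma 1. Put
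$y_\beta=\hat Y_\beta(a_0,b_0)$. The substitution $\xi=\omega$,
$\eta=\tau/\omega$ gives
\[
\int_0^1 d\beta\,y_\beta/u=2J_0(a_0,b_0)<\infty .
\]
In (\ref{hat}) we have $\max(\tau,\bar\beta)\le\omega\le1$. Therefore,
for $\re a\ge a_0$ and $\re b\ge b_0$,
\[
|\hat Y_\beta|\le y_\beta,\qquad
|\hat X_\beta|\le\frac{|b|\,(|N|+2)}{|a-1|}\,y_\beta .
\]
Using the maximum principle in the disc $|a-1|\le1/2$, we get
$|\hat X_\beta|\le{\rm const}\cdot|b|^2y_\beta$ in the whole region. By
(\ref{bd}), both multipliers in (\ref{charm}) are then equal to $ab^3$
times a holomorphic function bounded by ${\rm const}\cdot y_\beta$.

Each operator is thus the product of the differential operator ${\cal D}$
and a bounded causal operator. So it is causal, and
$\|X_\beta\|_\Omega\le{\rm const}\cdot y_\beta\|{\cal D}F_2^l\|_\Omega$.
The statement on the region follows from $x_\beta\ge x+4m_c^2/s_*$. Since
\[
x^{2b_0-3}r^4=x_\beta^{2b_0-3}r^{2b_0+1}\le x_\beta^{2b_0-3},
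\]
we have $\|r^2X_\beta(x_\beta,s)\|_\Omega\le\|X_\beta\|_\Omega$.
Integration over $\beta$ completes (a).

For (b), by linearity it suffices to treat the case $F_2-fF_L=0$ in
$\Omega$. Let $x_n=\max(x_*,\,1-4nm_c^2/s_*)$ and
$\Omega_n=\{x\ge x_n,\ s\le s_*\}$. Clearly $F_2^l=0$ in $\Omega_0$. If
$F_2^l=0$ in $\Omega_n$, then by (a) the charm SF vanish in
$\Omega_{n+1}$. Hence $\sigma^l=0$ there, and Theorem~1b gives
$F_2^l=F_L^l=0$ in $\Omega_{n+1}$. After finitely many steps
$\Omega_n=\Omega$. \hfill$\Box$

\section{Numerical results}

For power-like SF the result can be evaluated by hand. Let
$\Phi\propto z^{-\lambda}(k^2)^{\gamma-1}$ with $\lambda\ge0$ and
$0<\gamma<1+\lambda$. As $x\to0$, monotone convergence gives
$F_i^l\propto x^{-\lambda}(Q^2)^\gamma h_i$ with $N=\lambda$, so $\lambda$
and $\gamma$ are the logarithmic slopes of $F_2^l$ itself. Now $\zeta$ is
real and exceeds 2, and (\ref{ratio}) gives
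\begin{equation}
0\ \le\ \frac{F_2^l}{F_L^l}-\frac32
-\frac{\lambda^2+3\lambda+4}{4\gamma(1+\lambda-\gamma)}
\ \le\ \frac\lambda2 .
\label{band}
\end{equation}
At $\lambda=0$ this is the high-energy ratio
$F_L/F_2=2\gamma(1-\gamma)/[2+3\gamma(1-\gamma)]$ of \cite{CH}. For
$\gamma\to0$ it becomes the leading order collinear gluon ratio
$4\gamma(1+\lambda)/(\lambda^2+3\lambda+4)$. The table compares the three
values of $F_L^l/F_2^l$ for slopes of the size seen at HERA.

\begin{center}
\begin{tabular}{ccccc}
\hline
$\lambda$ & $\gamma$ & Eq.~(\ref{band}) & high-energy limit
& collinear limit\\
\hline
0.20 & 0.50 & 0.203--0.208 & 0.182 & 0.517\\
0.25 & 0.35 & 0.183--0.188 & 0.170 & 0.364\\
0.30 & 0.25 & 0.156--0.160 & 0.146 & 0.261\\
\hline
\end{tabular}
\end{center}

The band is about $2\%$ wide, and both limits lie outside it. For
orientation, the H1 average $R=F_L/F_T=0.23\pm0.04$ \cite{H1R}
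corresponds to $F_L/F_2=0.19\pm0.03$. The table is an illustration, and
we have made no fit to data.

The theorems also constrain the two remedies considered in \cite{KLZ}. A
saturated and a linear gluon distribution that give the same $F_2$ in
$\Omega$ give the same $F_L$ there. For light quarks, any change of $F_L$
due to saturation requires a change
$\|\Delta F_2^l\|_\Omega\ge\|\Delta F_L^l\|_\Omega/C$. The scale $127Q^2$
in the coupling multiplies $F_2^l$ and $F_L^l$ by a common factor, so it
cannot imitate an NLO correction to their ratio.

The region $\Omega$ includes large $x$, where valence quarks are missing
from (\ref{box}). An error in the input propagates through
(\ref{causal}), and the weight in (\ref{norm}) is
$(Q^2)^{-a_0}x^{a_0+b_0-1}$. Since Lemma 2 allows $a_0$ and $b_0$ to be
small, large $x$ is suppressed in this estimate by almost a full power of
$x_*/x$.

\section{Conclusion}

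In leading order $k_T$-factorization with exact gluon kinematics, $F_L$
at fixed $W$ can be predicted without a model for the gluon. It is fixed
to all orders in $1/Q^2$ by $F_2$, or by the reduced cross section at one
beam energy, at larger $x$ and lower $W$. For light quarks the prediction
is Eq.~(\ref{main}), and it is stable although the extraction of the
gluon is not. The charm part follows from Eq.~(\ref{charm}).

The constant $C$ is proved to be finite, but we have not computed it.
The stability estimates use the light-quark input, that is, data from
which charm has been subtracted; for the total input we have proved
uniqueness only. NLO impact factors, quark-initiated terms and gluon
distributions that depend on $Q^2$ are not covered.

\end{document}
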